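\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{assumption}{Hypothesis}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pinv}{\mathcal{P}_{inv}}
\newcommand{\Perg}{\mathcal{P}_{erg}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Stochastic Persistence without Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a continuous time Markov process describing $n$ species, each with a closed invariant extinction set. Bena\"im's persistence theorem guarantees coexistence when one weighted sum of the invasion rates is positive at every ergodic measure of the boundary. We replace the weighted sum by a Lipschitz function of the log-densities and prove the following.

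{\em Persistence:} The new condition implies stochastic persistence. It holds whenever the invasion graph is acyclic and every boundary community can be invaded. This proves a conjecture of Hofbauer and Schreiber.

{\em Sharpness:} For nondegenerate ecological stochastic differential equations, the condition is necessary and sufficient for exponential convergence to a law under which all species are present.

Persistence itself cannot be characterized by invasion rates, even generically. We construct two nondegenerate systems of four species with the same invasion rates, only one of which is persistent.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic question in ecology is whether the coexistence of a group of species can be predicted from the way each of them grows when it is rare. A standard model in which to ask it is the {\em ecological stochastic differential equation}
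\begin{equation}\label{eq:sde}
dx_i = x_i\Big[F_i(x)\,dt + \sum_{j=1}^m \Sigma_i^j(x)\,dB^j_t\Big], \qquad i = 1,\ldots,n,
\end{equation}
on $\Rp^n$. An ergodic measure $\nu$ on the boundary of $\Rp^n$ describes a community from which some species are missing. The {\em invasion rate} $\lambda_i(\nu)$ is the mean growth rate of $\log x_i$ in this community.

For deterministic equations, the classical sufficient condition for coexistence goes back to Hofbauer \cite{Hof}. It asks for weights $p_i>0$ such that
\begin{equation}\label{eq:weights}
\sum_i p_i\lambda_i(\nu) > 0 \quad\mbox{for every ergodic measure $\nu$ on the boundary.}
\end{equation}
Morse decompositions allow different weights on different parts of the boundary \cite{Sch,GH}. With this tool, Hofbauer and Schreiber \cite{HS} showed that, when a certain {\em invasion graph} is acyclic, it suffices that each community can be invaded by some species.

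Condition (\ref{eq:weights}) was extended to random environments in \cite{BHS,SBA,HN}. Bena\"im \cite[Theorem 4.4]{Ben} proved it sufficient for general Markov processes, through the notion of $H$-persistence. Later work has enlarged the class of models \cite{HNC}, up to infinite dimension \cite{FS}, while keeping this criterion. Invasion rates are known to decide persistence for generic nondegenerate systems of at most three species \cite{HNS}, and for Lotka--Volterra systems with Volterra--Lyapunov stable interactions \cite{RO}.

The Morse theoretic refinement has had no stochastic counterpart, a gap pointed out in \cite{BS}. Under nondegenerate noise the support of a stationary law is a whole closed face, so different communities do not lie in disjoint invariant compact sets. Hofbauer and Schreiber \cite{HS} conjectured that their theorem nevertheless holds for stochastic models.

Our approach is to work with the vector $y = (-\log x_i)_i$. While the process stays near a community $\nu$, this vector moves, on a large scale, along a straight segment of velocity $-\lambda(\nu)$. The coordinates of the resident species vanish along this segment. We call the process {\em $\Phi$-persistent} if some Lipschitz function $\Phi:\Rp^n\to\Rp$ decreases at unit rate along all such segments. Condition (\ref{eq:weights}) is the case of a linear $\Phi$. We show the following.
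\begin{itemize}
\item In the general Markov setting of \cite{Ben}, $\Phi$-persistence implies stochastic persistence (Theorem \ref{th:main}).
\item If the invasion graph is acyclic and every community can be invaded, a piecewise linear $\Phi$ exists (Theorem \ref{th:graph}). This proves the conjecture of \cite{HS}, with no nondegeneracy assumption on the noise.
\item For nondegenerate equations (\ref{eq:sde}), $\Phi$-persistence is {\em equivalent} to exponential ergodicity in the interior (Theorem \ref{th:iff}). Thus the invasion rates decide this property in every dimension.
\item They do not decide persistence when $n=4$, and the failure is stable under perturbations of the drift (Theorem \ref{th:twins}). Hening, Nguyen and Schreiber \cite{HNS} conjectured that their classification extends to higher dimensions. Its determination by the invasion rates does not.
\end{itemize}

Two of the ideas used here come from the theory of random walks in $\mathbb{Z}_+^n$. Malyshev and Menshikov \cite{MM} (see also \cite[Chapter 4]{FMM}) proved ergodicity of face-homogeneous walks from a Lipschitz function that decreases along their ``second vector field''. Our condition is the analogue of theirs, and is also related to the fluid limit criterion of Dai \cite{Dai}. Their proof does not apply here, since we assume neither homogeneity nor irreducibility, and a face may carry infinitely many ergodic measures. The mechanism behind Theorem \ref{th:twins} is the {\em scattering} found for such walks by Ignatyuk and Malyshev \cite{IM,Mal}. The passage from a mean drift to an exponential one in Section \ref{sec:expmom} follows \cite{HN,Ben}.

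\paragraph{Outline} Section \ref{sec:notation} sets the hypotheses. Section \ref{sec:examples} checks them for ecological SDEs and gives a system for which no weights exist. Section \ref{sec:persistence} contains the persistence theorem and the theorem on invasion graphs. Section \ref{sec:sde2} states the characterization of exponential ergodicity and analyzes the four species counterexample. Section \ref{sec:rate} proves the characterization.

\section{Notation and hypotheses}\label{sec:notation}

We use the setting of \cite{Ben}. Let $M$ be a locally compact Polish space and $(X_t)$ a c\`adl\`ag Markov process on $M$, with laws $\PP_x$, expectations $\E_x$, filtration $(\mathcal F_t)$, shifts $\vartheta_t$ and semigroup $(P_t)$. Its occupation measures are $\Pi_t = \frac1t\int_0^t\delta_{X_s}ds$. We write $\Pinv(A)$ and $\Perg(A)$ for the invariant and the ergodic probabilities carried by $A\subset M$, with the topology of weak convergence.

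We set $[n]=\{1,\ldots,n\}$. For $y\in\RR^n$ and $S\subset[n]$, $|y|$ is the $\ell^1$ norm and $y_S=(y_i)_{i\in S}$. The symbol $cst$ denotes a positive constant that may change from line to line. A nonnegative continuous function is {\em proper} if its sublevel sets are compact.

\begin{assumption}[Extinction sets]\label{hyp:1}{\rm
There are closed sets $M_0^1,\ldots,M_0^n\subset M$ such that $P_t\Ind_{M_0^i}=\Ind_{M_0^i}$ for all $t\geq0$ and all $i$.}
\end{assumption}
We let $M_0=\bigcup_iM_0^i$ and $M_+=M\setminus M_0$. The {\em faces}
$$M_S=\{x\in M:\ x\notin M_0^i \Leftrightarrow i\in S\},\qquad S\subset[n],$$
form a partition of $M$ into invariant sets, and $M_{[n]}=M_+$. Hence each ergodic measure $\nu$ is carried by one face $M_{S(\nu)}$.

\begin{assumption}[Feller continuity]\label{hyp:2}{\rm
The map $(t,x)\mapsto P_tf(x)$ is continuous for every bounded continuous $f$.}
\end{assumption}

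\begin{assumption}[Tightness]\label{hyp:3}{\rm
There are proper functions $W,\tilde W:M\to\Rp$, a constant $C$ and a continuous function $LW\leq C-\tilde W$ with the following property. Under every $\PP_x$, the process $W(X_t)-W(x)-\int_0^tLW(X_s)ds$ is a martingale and is almost surely $o(t)$.}
\end{assumption}

\begin{theorem}[{\cite[Theorem 2.2]{Ben}}]\label{th:tight}
Assume Hypotheses \ref{hyp:2} and \ref{hyp:3}, and let $x\in M$.
\begin{description}
\item[(i)] $P_tW(x)+\int_0^tP_s\tilde W(x)ds\leq W(x)+Ct$.
\item[(ii)] $\PP_x$-almost surely, $\limsup_t\Pi_t\tilde W\leq C$, the family $(\Pi_t)_{t\geq1}$ is tight, and its limit points as $t\to\infty$ are invariant.
\item[(iii)] $\Pinv(M)$ is compact, and $\mu\tilde W\leq C$ for all $\mu\in\Pinv(M)$.
\end{description}
\end{theorem}

The last hypothesis provides, for each species, a substitute for $-\log x_i$.

\begin{assumption}\label{hyp:4}{\rm
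For each $i$ there are continuous functions $V_i:M\setminus M_0^i\to\Rp$ and $H_i:M\to\RR$ such that:
\begin{description}
\item[(i)] $\tilde W/(1+|H_i|)$ is proper;
\item[(ii)] for $x\notin M_0^i$, the process $N^i_t=V_i(X_t)-V_i(x)-\int_0^tH_i(X_s)ds$ is a square integrable $\PP_x$-martingale, and for some constant $\kappa$
$$\langle N^i\rangle_t\leq\kappa\,\zeta_t,\qquad\mbox{where }\ \zeta_t=\int_0^t(1+\tilde W(X_s))\,ds.$$
\end{description}}
\end{assumption}
We set $V_i=+\infty$ on $M_0^i$, so that $V_i$ is upper semicontinuous on $M$. We write $V,H,N$ for the corresponding vectors, and $Y_t=V(X_t)$. The {\em invasion rates} of $\mu\in\Pinv(M)$ are
$$\lambda(\mu)=-\mu H\in\RR^n.$$
By Hypothesis \ref{hyp:4} (i) and Theorem \ref{th:tight} (iii), $\lambda$ is well defined and continuous on $\Pinv(M)$.

We often use the following fact, which is proved by truncation:
\begin{equation}\label{eq:zero}
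\mbox{if $Z$ and $Z'$ have the same law and $Z'-Z$ is integrable, then $\E(Z'-Z)=0$.}
\end{equation}
Applied to $V_i(X_0)$ and $V_i(X_1)$, it shows that $\lambda_i(\nu)=0$ when $\nu$ is ergodic and $i\in S(\nu)$.

\section{Motivating Examples}\label{sec:examples}

\subsection{Ecological SDEs}\label{sec:sde1}

Consider (\ref{eq:sde}) on $M=\Rp^n$, with $M_0^i=\{x_i=0\}$. Let $a=\Sigma\Sigma^{\top}$, let $L$ be the formal generator, and let $\Gamma(f)=\sum_{i,j}x_ix_ja_{ij}\,\partial_if\,\partial_jf$. We use the dissipativity condition of \cite{HN}, in the form given in \cite{Ben}.

\begin{assumption}\label{hyp:sde}{\rm
$F$ and $\Sigma$ are locally Lipschitz and $\Sigma$ is bounded. There are $\alpha>0$ and a proper $C^2$ function $U\geq0$ such that $\Gamma(U)$ is bounded and $LU\leq-\alpha(1+|F|)$ outside a compact set.}
\end{assumption}
By \cite[Proposition 3.2 and the remark following it]{Ben}, Hypotheses \ref{hyp:1} to \ref{hyp:3} then hold with $W=e^{\theta_0U}$ and $\tilde W=cst\,W(1+|F|)$, for a small $\theta_0>0$. Moreover $\sup_tP_tW\leq cst\,W$.

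Fix a smooth $v:\RR\to\Rp$ with $v(t)=0$ for $t\leq0$ and $v(t)=t$ for $t\geq1$. Put
$$y_i=-\log x_i,\qquad V_i=v(y_i),\qquad H_i=-v'(y_i)\Big(F_i-\frac{a_{ii}}2\Big)+v''(y_i)\frac{a_{ii}}2 .$$
Then Hypothesis \ref{hyp:4} holds, with $\langle N^i\rangle_t\leq cst\;t$. The rates are the usual ones, $\lambda_i(\nu)=\nu(F_i-a_{ii}/2)$. The same $V_i$ serve for ecological ODEs driven by a finite Markov chain on a compact state space, where $N^i=0$.

We call (\ref{eq:sde}) {\em nondegenerate} if $a(x)$ is positive definite for all $x\in\Rp^n$. In this case we use the following classical properties of elliptic diffusions (see \cite[Chapter 4]{Kh}). On each face $M_S$:
\begin{description}
\item[(E1)] The kernels $P_t(x,\cdot)$, $t>0$, are equivalent to Lebesgue measure. They have a common nonzero minorant when $(t,x)$ ranges over a compact subset of $]0,\infty[\times M_S$.
\item[(E2)] There is at most one invariant probability $\nu$. If there is one, the process on $M_S$ is positive Harris recurrent, and $P_t(x,\cdot)\to\nu$ in total variation, uniformly on compact sets.
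\end{description}

\subsection{A community without weights}\label{sec:noweights}

Let $g_i=2x_i/(1+x_i)$. With independent Brownian motions, consider $d\log x_i=f_i\,dt+dB^i_t$, where
$$\begin{array}{ll}
f_1=1-x_1-2x_2+c_1g_2g_3g_4,\qquad & f_3=-1-x_3+2x_1+c_3g_2g_4,\\
f_2=1-x_2-2x_1+c_2g_1g_3, & f_4=-1-x_4+2x_2,
\end{array}$$
and $c_i>0$. Hypothesis \ref{hyp:sde} holds with $U=\log(1+2x_1+2x_2+x_3+x_4)$.

The faces $\{1\}$ and $\{2\}$ carry logistic stationary laws of mean $1$. Their invasion rates are
$$(0,-1,1,-1)\quad\mbox{and}\quad(-1,0,-1,1).$$
The sum of these two vectors is nonpositive, so (\ref{eq:weights}) fails for every choice of weights.

The faces $\{3\},\{4\},\{1,4\},\{2,3\},\{3,4\},\{1,3,4\}$ carry no invariant probability, because a present species has $f_i\leq-1$ there. Each of the faces $\{1,2\},\{1,2,3\},\{1,2,4\}$ contains one of the two logistic laws, at which all its other species have negative rates. By \cite[Theorem 1.2]{HN}, $\min_{i\in S}x_i(t)\to0$ in probability on such a face, so it carries no invariant probability either.

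Choose $c_2,c_3$ large, and then $c_1$ large. The only possible boundary communities, with the signs of their rates, are then
\begin{equation}\label{eq:signs}
\begin{array}{lll}
\emptyset:(+,+,-,-), & \{1\}:(0,-,+,-), & \{1,3\}:(0,+,0,-),\\
\{2\}:(-,0,-,+),\quad & \{2,4\}:(-,0,+,0),\quad & \{2,3,4\}:(+,0,0,0).
\end{array}
\end{equation}
Example \ref{ex:cont} below shows that this system is persistent.

\section{Stochastic Persistence and Descent Functions}\label{sec:persistence}

Hypotheses \ref{hyp:1} to \ref{hyp:4} are assumed throughout this section. As in \cite{Ben}, the process is {\em stochastically persistent} if for every $\eps>0$ there is a compact $K\subset M_+$ such that
$$\PP_x\Big(\liminf_{t\to\infty}\Pi_t(K)\geq1-\eps\Big)=1\quad\mbox{for all }x\in M_+.$$

\begin{definition}\label{def:descent}{\rm
A Lipschitz function $\Phi:\Rp^n\to\RR$ is a {\em descent function} if, for every $\nu\in\Perg(M_0)$ and every $t\geq0$,
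\begin{equation}\label{eq:descent}
\Phi(y-t\lambda(\nu))\leq\Phi(y)-t\quad\mbox{whenever }y_{S(\nu)}=0\mbox{ and }y,\ y-t\lambda(\nu)\in\Rp^n.
\end{equation}
The process is {\em $\Phi$-persistent} if it has a nonnegative descent function.}
\end{definition}
This property depends only on the pairs $(S(\nu),\lambda(\nu))$. It involves ergodic measures only. Since $\Phi$ need not be differentiable, (\ref{eq:descent}) may well fail for their mixtures.

\subsection{$\Phi$-Persistence implies Stochastic Persistence}

\begin{theorem}\label{th:main}\
\begin{description}
\item[(i)] If a descent function exists, whatever its sign, then $\Pinv(M_+)$ is compact.
\item[(ii)] If the process is $\Phi$-persistent, then for all $x\in M_+$, $\PP_x$-almost surely, every limit point of $(\Pi_t)$ lies in $\Pinv(M_+)$. Moreover the process is stochastically persistent.
\end{description}
\end{theorem}
In particular, if the process is $\Phi$-persistent and $\Pinv(M_+)=\{\Pi\}$, then $\Pi_t\Rightarrow\Pi$ almost surely from every point of $M_+$.

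\begin{remark}{\rm
For $n=1$, $\Phi$-persistence means $\inf\{\lambda(\nu):\nu\in\Perg(M_0)\}>0$. This is $H$-persistence, and (ii) is the conclusion of \cite[Theorem 4.4]{Ben}. A linear $\Phi$ amounts to applying that theorem to $\sum_ip_iV_i$. In general the drift of $\Phi\circ V$ has no continuous extension to $M_0$, which that theorem requires. We assume a bound on the bracket in Hypothesis \ref{hyp:4} (ii), where \cite{Ben} assumes a strong law for the martingale. This bound is automatic for the models of Section \ref{sec:sde1}.}
\end{remark}

\subsection{Proof of Theorem \ref{th:main}}

By the ergodic decomposition, a long piece of a stationary path looks like a typical path of a single ergodic measure. The next lemma turns this into an estimate that is stable under weak limits.

\begin{lemma}\label{lem:window}
Let $\Phi$ be a descent function and $\eps>0$. For every large integer $r$ there are a bounded upper semicontinuous function $f_r$ on $M$, a constant $c_r$ and a functional $\xi_r$ of $(X_s)_{s\leq r}$ such that:
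\begin{description}
\item[(a)] $\Phi(Y_r)-\Phi(Y_0)\leq\xi_r+\eps\zeta_r$, $\PP_x$-almost surely, for all $x\in M_+$;
\item[(b)] $\E_x\xi_r\leq rf_r(x)$ and $\E_x\xi_r^2\leq c_r\,\E_x\zeta_r$ for all $x\in M_+$;
\item[(c)] $\limsup_{r\to\infty}\mu f_r\leq-\mu(M_0)+\eps C$ for all $\mu\in\Pinv(M)$.
\end{description}
\end{lemma}

\prf Let $\ell$ be a Lipschitz constant of $\Phi$. Let $\nu\in\Perg(M)$, $S=S(\nu)$ and $\lambda=\lambda(\nu)$. Note that $\nu(M_0)\in\{0,1\}$. We claim that for all $y,y'\in\Rp^n$, with $e=y'-y+r\lambda$,
\begin{equation}\label{eq:shadow}
\Phi(y')-\Phi(y)\leq-r\,\nu(M_0)+2\ell|y_S|+3\ell|e|.
\end{equation}
If $S=[n]$ then $\lambda=0$ and this is clear. Otherwise define $z$ by $z_S=0$ and $z_j=y_j+|e_j|$ for $j\notin S$. Both $z$ and $z-r\lambda$ lie in $\Rp^n$, so $\Phi(z-r\lambda)\leq\Phi(z)-r$. Also $|z-y|\leq|y_S|+|e|$ and $|z-r\lambda-y'|\leq|y_S|+2|e|$. This proves (\ref{eq:shadow}).

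By Hypothesis \ref{hyp:4} (i), there is a bounded continuous $\bar H$ with $3\ell|H-\bar H|\leq\eps\tilde W/2$. Let $b=\ell\sup|\bar H|$. Write $Y_r-Y_0=A_r+R_r$, where
$$A_r=\int_0^r\bar H(X_s)ds,\qquad R_r=\int_0^r(H-\bar H)(X_s)ds+N_r,$$
and set
$$\eta_r=\max\{-r,\ \Phi(Y_r)-\Phi(Y_0)-3\ell|R_r|\}.$$
Then $-r\leq\eta_r\leq br$. By (\ref{eq:shadow}), for every ergodic $\nu$,
$$\eta_r\leq-r\,\nu(M_0)+2\ell|V_{S(\nu)}(X_0)|+3\ell|A_r+r\lambda(\nu)|.$$
Hence $\E_x\eta_r\leq rf_r(x)$ on $M_+$, where
$$f_r(x)=\min\Big\{b,\ \inf_{\nu\in\Perg(M)}\Big[-\nu(M_0)+\frac{2\ell}r|V_{S(\nu)}(x)|+3\ell\sum_iq^\nu_{i,r}(x)^{1/2}\Big]\Big\}$$
and $q^\nu_{i,r}(x)=\E_x(A^i_r/r+\lambda_i(\nu))^2$. The functions $q^\nu_{i,r}$ are continuous, by Hypothesis \ref{hyp:2} and the identity $\E_x[\bar H_i(X_s)\bar H_i(X_{s+u})]=P_s(\bar H_iP_u\bar H_i)(x)$. Thus $f_r$ is upper semicontinuous, with values in $[-1,b]$.

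For ergodic $\nu$ we have
$$\nu f_r\leq-\nu(M_0)+\nu\Big(\min\Big\{1+b,\frac{2\ell}r|V_{S(\nu)}|\Big\}\Big)+3\ell\sum_i(\nu q^\nu_{i,r})^{1/2}.$$
The middle term tends to $0$, because $V_{S(\nu)}$ is finite $\nu$-almost everywhere. By the mean ergodic theorem, the last term tends to $3\ell|\nu\bar H-\nu H|\leq\eps C$. This proves (c) for ergodic measures. The general case follows from the ergodic decomposition and Fatou's lemma.

Finally put
$$\xi_r=\eta_r+3\ell\big(|N_r|-3n\sqrt{\kappa\zeta_r}\big).$$
Lenglart's inequality $\E_x|N^i_r|\leq3\E_x\langle N^i\rangle_r^{1/2}$ gives $\E_x\xi_r\leq\E_x\eta_r$. The second moment bound in (b) follows from Hypothesis \ref{hyp:4} (ii) and $\zeta_r\geq r$. Also
$$\Phi(Y_r)-\Phi(Y_0)\leq\eta_r+3\ell|R_r|\leq\xi_r+\frac\eps2\zeta_r+9n\ell\sqrt{\kappa\zeta_r}.$$
Since $\sqrt{\zeta_r}\leq\zeta_r/\sqrt r$, this gives (a) for large $r$.
\qed

We now prove the theorem. By (c), an invariant probability $\mu$ satisfies $\mu(M_0)=0$ as soon as
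\begin{equation}\label{eq:star}
\mu f_r\geq-\eps(1+C)\quad\mbox{for all }\eps\in\{1,1/2,1/3,\ldots\}\mbox{ and all large }r.
\end{equation}

(i) Let $\mu\in\Pinv(M_+)$. Under $\PP_\mu$ the increment $\Phi(Y_r)-\Phi(Y_0)$ is integrable, so it has mean zero by (\ref{eq:zero}). Then (a) and (b) give (\ref{eq:star}). Since $f_r$ is bounded and upper semicontinuous, (\ref{eq:star}) passes to weak limits. Hence $\Pinv(M_+)$ is closed in the compact set $\Pinv(M)$.

(ii) Let $\Phi\geq0$ and $x\in M_+$, and fix $\eps$ and $r$. Set
$$D_k=\int_{kr}^{(k+1)r}\big(\xi_r\circ\vartheta_s-\E_{X_s}\xi_r\big)\,ds.$$
This variable is $\mathcal F_{(k+2)r}$-measurable and is centered given $\mathcal F_{kr}$. By (b) and Theorem \ref{th:tight} (i), $\sum_{k<m}\E_xD_k^2=O(m)$, so that $\sum_{k\geq1}\E_xD_k^2/k^2<\infty$. The strong law for martingales, applied to even and to odd $k$, gives $\sum_{k<m}D_k=o(m)$ almost surely.

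Shift (a) by $s$ and integrate over $s\in[0,t]$, with $t=mr$. Since $\Phi\geq0$,
$$-\int_0^r\Phi(Y_s)ds\leq\int_0^t\big(\Phi(Y_{s+r})-\Phi(Y_s)\big)ds\leq rt\,\Pi_tf_r+\eps r\zeta_{t+r}+o(t).$$
By Theorem \ref{th:tight} (ii), $\liminf\Pi_tf_r\geq-\eps(1+C)$ along multiples of $r$. The same holds along all $t$, because $f_r$ is bounded. Only countably many pairs $(\eps,r)$ are involved. So, almost surely, every limit point of $(\Pi_t)$ is invariant and satisfies (\ref{eq:star}), and therefore lies in $\Pinv(M_+)$.

Let $(O_k)$ be open sets increasing to $M_+$, with compact closures in $M_+$. The maps $\mu\mapsto\mu(O_k)$ are lower semicontinuous and $\Pinv(M_+)$ is compact. Hence, given $\eps>0$, there is $k$ such that $\mu(O_k)>1-\eps$ for all $\mu\in\Pinv(M_+)$. Then $\liminf\Pi_t(\overline{O_k})\geq1-\eps$ almost surely.
\qed

\subsection{Invasion graphs}

Let $\mathcal S=\{S(\nu):\nu\in\Perg(M_0)\}$ be the set of {\em communities}. The following is the sign assumption of \cite{HS}.

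\begin{assumption}\label{hyp:sign}{\rm
For $S\in\mathcal S$ and $j\notin S$, the rate $\lambda_j(\nu)$ is nonzero and has the same sign for all $\nu\in\Perg(M_S)$.}
\end{assumption}
Let $S^+$ and $S^-$ be the sets of those $j\notin S$ for which this sign is positive and negative, respectively. The {\em invasion graph} has vertex set $\mathcal S$. It has an edge $S\to S'$ when
\begin{equation}\label{eq:edge}
S\neq S',\qquad S'\setminus S\subset S^+,\qquad S\setminus S'\subset S'^-.
\end{equation}

\begin{theorem}\label{th:graph}
Assume Hypothesis \ref{hyp:sign} and that the invasion graph is acyclic. Then the process is $\Phi$-persistent if and only if $S^+\neq\emptyset$ for every $S\in\mathcal S$. In that case it is stochastically persistent.
\end{theorem}
The conjecture in \cite{HS} assumes that species $i$ invades every community $S\not\ni i$ that no other species invades. This is the same as $S^+\neq\emptyset$ for all $S\in\mathcal S$.

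The proof rests on a deterministic lemma. A {\em scheme} on a finite set $J$ is a family $\mathcal C$ of proper subsets of $J$, together with constants $0<\delta\leq R$ and the following data for each $S\in\mathcal C$:
\begin{itemize}
\item a partition $J\setminus S=S^+\cup S^-$;
\item a set $\Lambda_S\subset\RR^J$ of vectors $\lambda$ such that $\lambda_S=0$, $|\lambda|\leq R$ and $\pm\lambda_j\geq\delta$ for $j\in S^\pm$.
\end{itemize}
An {\em $S$-segment} is a path $t\mapsto y-t\lambda$ in $\Rp^J$ with $\lambda\in\Lambda_S$ and $y_S=0$. The graph and the descent functions of a scheme are defined by (\ref{eq:edge}) and (\ref{eq:descent}). Replacing each $\Lambda_S$ by $-\Lambda_S$ gives the {\em reversed} scheme. This exchanges $S^+$ and $S^-$, and reverses all segments and all edges.

\begin{lemma}\label{lem:scheme}
Let $\mathcal C$ be a scheme whose graph is acyclic.
\begin{description}
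\item[(i)] If $I\subset J$ meets $S^+$ for every $S\in\mathcal C$, there is a descent function with $0\leq\Phi(y)\leq cst\,|y_I|$.
\item[(ii)] In all cases there is a real valued descent function.
\end{description}
\end{lemma}

\prf We prove both statements, for all schemes and all $I$, by induction on the cardinality of $\mathcal C$. If $\mathcal C=\emptyset$, take $\Phi=0$. Otherwise let $S$ be a vertex with no incoming edge, and let
$$\mathcal T=\{S'\in\mathcal C\setminus\{S\}:\ S'\cap S^+=\emptyset\}.$$
For $S'\in\mathcal T$ we have $S'\setminus S\subset S^-$. Since $S'\to S$ is not an edge, $S$ must meet $S'^-$. We can therefore apply (i) to the reversal of $\mathcal T$, with $I=S$. This gives a Lipschitz function $\Xi$, with $0\leq\Xi(y)\leq cst\,|y_S|$, which {\em increases} at rate at least $1$ along all $S'$-segments, $S'\in\mathcal T$. Define
$$\varphi(y)=\left\{\begin{array}{ll}
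\big(\min_{j\in S^+}y_j-R\,\Xi(y)\big)_+ & \mbox{if }S^+\neq\emptyset,\\[2pt]
-y_j-R\,\Xi(y),\ \mbox{ for a fixed }j\in S^-, & \mbox{if }S^+=\emptyset.
\end{array}\right.$$
Along $S$-segments $\Xi$ vanishes, so $\varphi$ decreases at rate at least $\delta$. Along $S'$-segments with $S'\in\mathcal T$, $\varphi$ is nonincreasing, because $|\lambda|\leq R$. Any remaining $S'$ meets $S^+$, so $\varphi$ vanishes along its segments.

Let $\Phi'$ be given by the induction hypothesis for $\mathcal C\setminus\{S\}$, and let $\ell'$ be its Lipschitz constant. Then
$$\Phi=\Phi'+\delta^{-1}(1+\ell'R)\,\varphi$$
is a descent function for $\mathcal C$. In case (i) we also have $0\leq\varphi(y)\leq|y_I|$, since $I$ meets $S^+$.
\qed

\noindent{\bf Proof of Theorem \ref{th:graph}: } If $S^+=\emptyset$ for some $S$, and $\nu\in\Perg(M_S)$, then $-t\lambda(\nu)\in\Rp^n$ for all $t\geq0$. No nonnegative function can satisfy (\ref{eq:descent}) along this half line.

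For the converse we must show that the nonzero rates are bounded away from $0$. If $\Pinv(M_S)$ is compact, this holds for the community $S$. Indeed, for $j\notin S$, $\lambda_j$ is continuous and, by the ergodic decomposition, does not vanish on $\Pinv(M_S)$.

We prove that $\Pinv(M_J)$ is compact for all $J\in\mathcal S$, by induction on $|J|$. The face $M_\emptyset$ is closed, which settles the case $J=\emptyset$. In general, by the induction hypothesis, the communities $S\subsetneq J$, with their rates restricted to $J$, form a scheme on $J$. Its graph is a subgraph of the invasion graph, because (\ref{eq:edge}) involves only the species in $S\cup S'$. Lemma \ref{lem:scheme} (ii) then gives a descent function for the process restricted to the closed invariant set $\bigcap_{j\notin J}M_0^j$, with the functions $(V_i)_{i\in J}$. For this process, $M_J$ plays the role of $M_+$. So $\Pinv(M_J)$ is compact by Theorem \ref{th:main} (i).

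Thus $\mathcal S$ is a scheme on $[n]$. We conclude by Lemma \ref{lem:scheme} (i) with $I=[n]$, and Theorem \ref{th:main} (ii).
\qed

\begin{example}[Section \ref{sec:noweights}, continued]\label{ex:cont}{\rm
For the signs (\ref{eq:signs}), the only edges are $\emptyset\to\{2\}$ and those of the path
$$\emptyset\to\{1\}\to\{1,3\}\to\{2\}\to\{2,4\}\to\{2,3,4\}.$$
Each community can be invaded. The system is therefore stochastically persistent, although no weights exist. By Theorem \ref{th:iff} below it is exponentially ergodic.}
\end{example}

\section{Application to Ecological SDEs (ii)}\label{sec:sde2}

For a closed set $K$, let $\tau_K=\inf\{t\geq0:X_t\in K\}$. The next theorem is proved in Section \ref{sec:rate}.

\begin{theorem}\label{th:iff}
Assume Hypothesis \ref{hyp:sde} and that (\ref{eq:sde}) is nondegenerate. The following are equivalent.
\begin{description}
\item[(i)] The process is $\Phi$-persistent.
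\item[(ii)] There are a compact $K\subset M_+$ and $a>0$ such that $\E_xe^{a\tau_K}<\infty$ for all $x\in M_+$.
\item[(iii)] There are a probability $\Pi$ on $M_+$ and $\gamma>0$ such that $|P_t(x,\cdot)-\Pi|_{TV}=O(e^{-\gamma t})$ for each $x\in M_+$.
\end{description}
When they hold, there are $\theta,\gamma>0$ such that, for all $x\in M_+$ and $t\geq0$,
\begin{equation}\label{eq:rate}
|P_t(x,\cdot)-\Pi|_{TV}\leq cst\;e^{\theta U(x)}\prod_i(1+x_i^{-\theta})\;e^{-\gamma t}.
\end{equation}
\end{theorem}

With Theorem \ref{th:graph} and (E2), this gives the following.

\begin{corollary}
In the setting of Theorem \ref{th:iff}, assume that absent species have nonzero rates and that the invasion graph is acyclic. Then (iii) holds if and only if every community can be invaded.
\end{corollary}

\subsection{Invasion rates do not decide persistence}

One would like to remove the exponential rate from Theorem \ref{th:iff}, and to characterize persistence itself by the invasion rates. We show that this is impossible.

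Let $n=4$, $y_j=-\log x_j$ and $g_j=g(y_j)$, where $g(y)=2/(1+e^y)$. Fix a smooth $\phi:\RR\to[0,1]$ equal to $1$ on $]-\infty,0]$ and to $0$ on $[1,\infty[$. Let $p:\Rp^4\to\RR^4$ be Lipschitz and bounded, and let $b>0$. For $k\in\{1,2\}$, let $X^{(k)}$ solve
$$d\log x_j=f_j\,dt+dB^j_t,\qquad f_j=1-g_j-I_j+p_j-\Ind_{j=k}\,\beta,$$
with independent Brownian motions, where
$$I_1=3g_2g_3,\quad I_2=\tfrac32g_1g_3,\quad I_3=2(g_1+g_2)g_4,\quad I_4=2g_1g_2,\quad \beta=b\prod_{j=1}^3\phi(y_j-b).$$
The two systems differ only through the penalty $\beta$, which vanishes when $x_1x_2x_3=0$.

\begin{theorem}\label{th:twins}
There are $\eta,b>0$ such that the following holds for every Lipschitz $p$ with $\sup_{x,j}|p_j(x)|\leq\eta$.
\begin{description}
\item[(i)] $X^{(1)}$ and $X^{(2)}$ are nondegenerate and satisfy Hypothesis \ref{hyp:sde}. They have the same ergodic measures on $M_0$ and the same invasion rates. Absent species have nonzero rates.
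\item[(ii)] $X^{(2)}$ is stochastically persistent, and its law converges in total variation to a unique $\Pi\in\Pinv(M_+)$. The convergence is not exponential, in the sense that Theorem \ref{th:iff} (iii) fails.
\item[(iii)] $X^{(1)}$ has no invariant probability on $M_+$.
\end{description}
\end{theorem}
The two drifts differ by a fixed function, and $p$ ranges over a set with nonempty interior in the Banach space of bounded Lipschitz maps. So discarding a meagre set of drifts does not remove the counterexample.

When $p=0$, the species present on a face with $|S|\leq2$ evolve independently, and each $g_j$ has stationary mean $1$. The rates $\lambda^0(S)$ are then
$$\begin{array}{lll}
\{1,2\}:(0,0,1,-1),\quad & \{1,3\}:(0,-\frac12,0,1),\quad & \{1,4\}:(0,1,-1,0),\\[2pt]
 & \{2,3\}:(-2,0,0,1), & \{2,4\}:(1,0,-1,0).
\end{array}$$
We call these five communities {\em cyclic}. At $\emptyset$, at the singletons and at $\{3,4\}$, every absent species has rate $1$.

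The idea is as follows. When species $3$ invades $\{1,2\}$, one of the two residents is excluded at random. The cycle $\{1,2\}\to\{1,3\}\to\{1,4\}\to\{1,2\}$ halves $|y|$. The cycle through $\{2,3\}$ and $\{2,4\}$ doubles it. The penalty changes the probabilities of the two branches and leaves the rates untouched.

From now on $\eta\leq1/20$. Let $U=\log(1+\sum_jx_j)$ and $w_j=x_j/(1+\sum_ix_i)$. Then
$$LU=\sum_jw_jf_j+\frac12\sum_jw_j(1-w_j),$$
and $f_j\leq1-g_j+\eta$ gives $\limsup_{|x|\to\infty}LU\leq-\frac12+\eta<0$. As the $f_j$ are bounded, Hypothesis \ref{hyp:sde} holds.

\begin{lemma}\label{lem:trap}\
\begin{description}
\item[(i)] If $\nu$ is ergodic and $|S(\nu)|\leq2$, then $|\lambda(\nu)-\lambda^0(S(\nu))|\leq c\eta$, for an absolute constant $c$.
\item[(ii)] Consider the process on a face $\{i,j,l\}$ with $\lambda^0_l(\{i,j\})<0$. Given $D$ and $\delta>0$, there is $D'$ with the following property. If initially $y_i,y_j\leq D$ and $y_l\geq D'$, then with probability at least $1-\delta$, $y_l\to+\infty$ and neither $y_i$ nor $y_j$ tends to $+\infty$. The number $D'$ does not depend on $p$. If $l=k$, it does not depend on $b$ either.
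\item[(iii)] No face with three species carries an invariant probability.
\end{description}
\end{lemma}

\prf For $|s|<1$, the diffusion $dz=(g(z)-1+s)dt-dB_t$ is positive recurrent, and the stationary mean of $g(z)$ is $1-s$.

(i) On such a face, each present coordinate $y_j$ lies between two of these diffusions, with $s=\pm\eta$, driven by $B^j$. Since $g$ is monotone and the $B^j$ are independent, $(1-\eta)^2\leq\nu(g_ig_j)\leq(1+\eta)^2$ when $S(\nu)=\{i,j\}$. The assertion follows.

(ii) On this face $I_l\geq\frac32g_ig_j$ and $I_i,I_j\leq cst\,g_l$. Choose $D_0$ so that, for $y_l\geq D_0$, we have $I_i,I_j\leq\eta$ and the penalty does not act on $i$ or $j$. If $l=k$, then $D_0$ can be taken independent of $b$.

Let $z_i,z_j$ be the above diffusions with $s=2\eta$, started at $D$ and driven by $B^i,B^j$. As long as $y_l\geq D_0$, the comparison theorem gives $y_i\leq z_i$ and $y_j\leq z_j$, and hence
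$$y_l(t)-y_l(0)\geq\int_0^t\Big(\frac32g(z_i)g(z_j)-1-\eta\Big)ds-B^l_t.$$
The right hand side does not depend on $p$ or $b$. It tends to $+\infty$ almost surely, because $\frac32(1-2\eta)^2>1+\eta$. So for $D'$ large it stays above $D_0-D'$ forever, with probability at least $1-\delta$. On this event the comparison holds for all $t$. Since $z_i$ and $z_j$ are recurrent, (ii) follows.

(iii) Each of these faces is of the form considered in (ii), and (ii) is incompatible with the recurrence in (E2).
\qed

For the process on the face $\{1,2,3\}$, define
$$h(y_1,y_2,y_3)=\PP_y\big(y_1(t)\to+\infty\big).$$
This function is bounded and harmonic for the generator of that face. In the $y$ coordinates, this generator is $\frac12\Delta$ plus a bounded, locally Lipschitz drift. By interior elliptic estimates, $h$ is $C^2$ and $\nabla h$ is bounded. By Lemma \ref{lem:trap} (ii),
\begin{equation}\label{eq:hlimits}
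h\to0\ \mbox{ as }y_2\to\infty,\qquad h\to1\ \mbox{ as }y_1\to\infty,
\end{equation}
when the other two coordinates stay bounded. Put $q=1$ if $k=1$, and $q=0$ if $k=2$.

\begin{lemma}\label{lem:scatter}
If $b$ is large enough, independently of $p$, then $\limsup|h-q|\leq1/100$ as $y_3\to\infty$ with $y_1,y_2$ bounded.
\end{lemma}

\prf Write $\{1,2\}=\{i,k\}$. Choose $D_1$ such that $I_1,I_2,g_3\leq1/8$ when $y_3\geq D_1$. In this region, whatever $b$ and $p$, the drifts $-f_j$ of the coordinates $y_j$ satisfy
$$-f_i\leq g_i-\tfrac34,\qquad -f_k\geq g_k-\tfrac54,\qquad -\tfrac54\leq-f_3\leq-\tfrac12.$$
Let $Z=e^{y_i/2}+e^{-y_k/2}$ and $w=e^{-y_3/8}$. Since $g(y)e^{y/2}=(2-g(y))e^{-y/2}\leq1$, we get
$$LZ\leq1-\frac Z4,\qquad \frac w{16}\leq Lw\leq\frac w4.$$
Hence $L(Zw)\leq w\leq16\,Lw$. The time $\sigma$ at which $y_3$ reaches $D_1$ is almost surely finite. Up to this time, $(Z-16)w$ is a local supermartingale which is bounded below. Its initial value tends to $0$ in the limit considered. Therefore $\E Z_\sigma\leq17$ when $y_3(0)$ is large.

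Let $\delta=1/400$. With probability at least $1-\delta$, we have $y_i(\sigma)\leq D_2$ and $y_k(\sigma)\geq-D_2$, for an absolute constant $D_2$. The drifts of $y_i$ and $y_3$ are bounded independently of $b$ and $p$. So, up to a further probability $\delta$, both stay below an absolute constant $D$ during $[\sigma,\sigma+1]$.

Let $D'$ be given by Lemma \ref{lem:trap} (ii) with $l=k$, and take $b>\max(D,D')$. While $y_i,y_3\leq D$ and $y_k\leq D'$, the drift of $y_k$ is at least $b-2$. So for large $b$, up to a further probability $\delta$, we have $y_k\geq D'$ at some time in $[\sigma,\sigma+1]$. Apply Lemma \ref{lem:trap} (ii) at the first such time. With total probability at least $1-4\delta$, $y_k$ tends to $+\infty$ and $y_i$ does not.
\qed

\noindent{\bf Proof of Theorem \ref{th:twins}: } Fix $b$ as in Lemma \ref{lem:scatter}, for both values of $k$. For small $\eta$, assertion (i) follows from Lemma \ref{lem:trap} (i) and (iii), because $\beta=0$ on the faces with at most two species.

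{\em Step 1: a Lyapunov function.} For a bounded function $G$ on $M_+$, let $G^*$ denote its upper semicontinuous envelope on $M$. We construct a $C^2$ function $\Psi$ on $M_+$, with $L\Psi$ bounded, such that
\begin{equation}\label{eq:envelope}
\nu(L\Psi)^*<0\ \mbox{ for all }\nu\in\Perg(M_0),\qquad (L\Psi)^*\leq-1\ \mbox{ outside a compact subset of }M.
\end{equation}
For $D\geq0$, let
$$\Psi_0=\sum_{j=1}^4a_jv(y_j)+a_5\,h\,v(y_4-D),\qquad
(a_1,\ldots,a_5)=\left\{\begin{array}{rl}(8,8,7,5,12)&\mbox{if }k=2,\\-(4,4,5,1,6)&\mbox{if }k=1.\end{array}\right.$$
The functions $f_j$ are Lipschitz in $x_4$, the gradient $\nabla h$ is bounded, and $h$ does not depend on $y_4$. Hence
$$L\big(h\,v(y_4-D)\big)=h\,L\big(v(y_4-D)\big)+O\big(v(y_4-D)e^{-y_4}\big).$$
This is bounded by $cst\,\Ind_{y_4\geq D}$, with a constant independent of $D$. It equals $-hf_4+o(1)$ as $x_4\to0$. Moreover $|f_4|\leq8$ when $x_4=0$.

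Using (\ref{eq:hlimits}) and Lemma \ref{lem:scatter}, we obtain the following upper bounds for $\nu(L\Psi_0)^*$ at the cyclic communities, up to an error $O(\eta)$ with an absolute constant:
$$\begin{array}{ll}
\{1,2\}: & a_4-a_3+a_5q+8|a_5|/100\ <\ -1,\\
\{1,3\}: & a_2/2-a_4=-1,\\
\{2,3\}: & 2a_1-a_4-a_5=-1,\\
\{1,4\}: & a_3-a_2+cst\,\nu(y_4\geq D)=-1+cst\,\nu(y_4\geq D),\\
\{2,4\}: & a_3-a_1+cst\,\nu(y_4\geq D)=-1+cst\,\nu(y_4\geq D).
\end{array}$$
We fix $\eta$ small. Then, given $p$, we fix $D$ large. This makes all five quantities negative.

Next let
$$\Theta=\sum_Jv\Big(-\log\sum_{j\in J}x_j\Big),$$
where $J$ ranges over $\{1,2\}$, $\{1,3,4\}$ and $\{2,3,4\}$. Each term has a bounded drift. If $J$ meets $S(\nu)$, this drift is continuous near $M_{S(\nu)}$ and has $\nu$-mean zero, by (\ref{eq:zero}). If $J$ does not meet $S(\nu)$, then $f_j=1+p_j$ on $M_{S(\nu)}$ for all $j\in J$. Since
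$$L\Big(-\log\sum_{j\in J}x_j\Big)\leq\max_{j\in J}(-f_j),$$
the envelope of the drift is then at most $-1+\eta$ on $M_{S(\nu)}$. The cyclic communities meet all three sets $J$, and every other community misses at least one.

Finally, $LU$ is bounded and continuous, has mean zero under every ergodic measure, and is bounded above by a negative constant outside a compact set. Hence $\Psi=\Psi_0+A\Theta+A'U$ satisfies (\ref{eq:envelope}) for $A$, and then $A'$, large enough. Note that $|\Psi|$ and $|\nabla_y\Psi|$ are at most $cst(1+|y|)$.

{\em Step 2: there are $T>0$ and a compact $K\subset M_+$ with $P_T\Psi\leq\Psi-1$ on $M_+\setminus K$.} Otherwise there are points $x^m\in M_+$ with $|y(x^m)|\geq m^2$ and $P_m\Psi(x^m)>\Psi(x^m)-1$. Let $\mu_m=\frac1m\int_0^mP_s(x^m,\cdot)ds$. By It\^o's formula, $\mu_m(L\Psi)^*>-1/m$.

Along a subsequence, $\mu_m$ converges vaguely to a measure $\mu$ on $M$ of mass at most $1$. By Feller continuity $\mu P_t\leq\mu$. Both measures have the same mass, so $\mu$ is invariant. Since $y$ has bounded drift and constant noise, $\mu(M_+)=0$. Thus $\mu$ is a combination of the finitely many measures in $\Perg(M_0)$.

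The function $(L\Psi)^*+1$ is bounded, upper semicontinuous, and nonpositive outside a compact set. Therefore
$$\limsup_m\mu_m(L\Psi)^*\leq\mu(L\Psi)^*-(1-\mu(M))<0,$$
which is a contradiction. We enlarge $K$ so that it has nonempty interior.

{\em Step 3: conclusion.} If $k=2$, then $\Psi\geq0$. By Step 2, (E1) and Foster's criterion \cite[Theorem 11.3.4]{MT}, the chain $(X_{mT})$ is positive Harris recurrent on $M_+$. So there is $\Pi\in\Pinv(M_+)$. By (E2), $\Pi_t\Rightarrow\Pi$ almost surely, and $P_t(x,\cdot)\to\Pi$ in total variation.

If $k=1$, then $\Psi\to-\infty$ along $y=(0,0,s,0)$ as $s\to\infty$. Suppose that $\Pinv(M_+)\neq\emptyset$. Then the chain $(X_{mT})$ is positive recurrent, and its hitting time $\tau$ of $K$ has finite mean from Lebesgue almost every $x$. For such $x$,
$$\E_x\sup_{m\leq\tau}|y(mT)|\leq|y(0)|+cst\,\E_x\tau<\infty.$$
So the supermartingale $\Psi(X_{(m\wedge\tau)T})$ is dominated by an integrable variable, and $\Psi(x)\geq\E_x\Psi(X_{\tau T})\geq\min_K\Psi$. This fails on a nonempty open set of points $x$, which proves (iii).

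By (iii) and Theorem \ref{th:main}, $X^{(1)}$ is not $\Phi$-persistent. Neither is $X^{(2)}$, which has the same communities and rates. Theorem \ref{th:iff} now gives the last assertion of (ii).
\qed

\section{Return times and convergence rates}\label{sec:rate}

This section proves Theorem \ref{th:iff}, whose assumptions are in force throughout.

\subsection{$\Phi$-persistence implies (ii) and (iii)}\label{sec:expmom}

Let $\Phi\geq0$ be a descent function, with Lipschitz constant $\ell$. By Hypothesis \ref{hyp:sde}, there are $A>0$ and a compact $K_0\subset M$ such that $G=\ell|H|+A\,LU$ is at most $-2$ outside $K_0$. In particular $G$ is bounded above. Set $\Psi=\Phi\circ V+AU\geq0$, and let $N^U$ be the martingale part of $U(X_t)$. For $x\in M_+$,
\begin{equation}\label{eq:path}
\Psi(X_t)-\Psi(x)\leq\int_0^t(G(X_s)+1)\,ds+Z,\qquad Z=\sup_{t\geq0}\big(\ell|N_t|+AN^U_t-t\big).
\end{equation}
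The process $\ell|N_t|+AN^U_t$ is the maximum of $2^n$ continuous martingales whose brackets are at most $cst\;t$. So $Z$ has an exponential tail, uniformly in $x$.

\begin{lemma}\label{lem:drift}
For all large $T$, we have $P_T\Psi(x)-\Psi(x)\leq-T/2$ whenever $x\in K_0\cap M_+$ and $|V(x)|>T^2$.
\end{lemma}

\prf Suppose that the inequality fails along sequences $T_k\to\infty$ and $x_k$. Let $\mu_k=\frac1{T_k}\int_0^{T_k}P_s(x_k,\cdot)ds$. By Theorem \ref{th:tight} (i), $\limsup\mu_k\tilde W\leq C$. So we may assume that $\mu_k\Rightarrow\mu$, and $\mu$ is invariant by Feller continuity.

Since $\sup_tP_tW$ is bounded on $K_0$, Theorem \ref{th:tight} (i) also gives
\begin{equation}\label{eq:incr}
\E_{x_k}|Y_{s+u}-Y_s|\leq cst\,(1+u)\quad\mbox{for all }s,u\geq0.
\end{equation}
As $|V(x_k)|>T_k^2$, it follows that $\mu_k(|V|<R)\to0$ for each $R$. Hence $\mu(M_0)=1$.

Shift Lemma \ref{lem:window} (a) by $s$, take expectations using (b), and integrate over $s\in[0,T_k]$. By (\ref{eq:incr}), the left hand side is $r\,\E_{x_k}[\Phi(Y_{T_k})-\Phi(Y_0)]+O(1)$ for fixed $r$. Therefore
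$$\limsup_k\frac1{T_k}\E_{x_k}[\Phi(Y_{T_k})-\Phi(Y_0)]\leq\mu f_r+\eps(1+C).$$
Let $r\to\infty$ and then $\eps\to0$. By Lemma \ref{lem:window} (c), the left hand side is at most $-1$. Since $P_{T_k}U(x_k)$ is bounded, this is a contradiction.
\qed

Fix $T$ large, and let $K=\{x\in K_0:|V(x)|\leq T^2\}$. This is a compact subset of $M_+$. For $x\in(K_0\cap M_+)\setminus K$, put
$$\Delta=\Psi(X_T)-\Psi(x)+Z\circ\vartheta_T+T/4.$$
By Lemma \ref{lem:drift}, $\E_x\Delta\leq-1$ if $T$ is large enough. By (\ref{eq:path}), $\Delta_+$ has an exponential moment, uniformly in $x$. Also $\Delta$ is bounded in $L^2$ uniformly in $x\in K_0$, because
$$U(X_T)+\alpha\int_0^T(1+|F(X_s)|)ds\leq U(x)+cst\,T+N^U_T.$$
The inequality $e^z\leq1+z+z^2e^{z_+}$ then gives $\E_xe^{\theta\Delta}\leq1$, for some small $\theta>0$ independent of $x$.

Let $a=\theta/4$, and let $\sigma$ be the first time $t\geq T$ at which $X_t\in K_0$. Apply (\ref{eq:path}) after time $T$. Since $\Psi\geq0$, we find that $\sigma<\infty$ and
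$$\theta\Psi(X_\sigma)+a\sigma\leq\theta\Psi(x)+\theta\Delta.$$
Thus $\E_xe^{\theta\Psi(X_\sigma)+a\sigma}\leq e^{\theta\Psi(x)}$. Iterate this with the strong Markov property, until $X_\sigma\in K$. Starting from a general point of $M_+$, first use (\ref{eq:path}) to reach $K_0$. We obtain
\begin{equation}\label{eq:u}
u(x):=\E_xe^{a\tau_K}\leq cst\;e^{\theta\Psi(x)}\quad\mbox{for all }x\in M_+.
\end{equation}
This proves (ii).

To prove (iii) we use Harris's theorem in the form of \cite{HM}. Let $P$ be a Markov kernel with $Pu\leq\rho u+c$, where $\rho<1$. Suppose that the measures $P(x,\cdot)$ have a common nonzero minorant on $\{u\leq R\}$, for some $R>2c/(1-\rho)$. Then $P$ has a unique invariant probability $\Pi$, and $|P^m(x,\cdot)-\Pi|_{TV}\leq cst\,(1+u(x))\tilde\rho^{\,m}$ for some $\tilde\rho<1$.

Splitting according to whether $\tau_K>1$, we get
$$P_1u\leq e^{-a}u+\sup_{z\in K,\,s\leq1}P_su(z).$$
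The supremum is finite, by (\ref{eq:path}) and (\ref{eq:u}). Hence $P_mu\leq e^{-am}u+c$ for all integers $m\geq1$, with $c$ independent of $m$. Fix $R>2c/(1-e^{-a})$. For $m$ large, $\PP_x(\tau_K\leq m-1)\geq1/2$ on $\{u\leq R\}$. By (E1), the measures $P_m(x,\cdot)$ then have a common minorant on this set.

Harris's theorem applies to $P_m$. By uniqueness, $\Pi$ is invariant under every $P_t$. Since each $P_t$ contracts total variation, we get (iii), and (\ref{eq:rate}) after renaming $\theta$.

\subsection{Each of (ii) and (iii) implies $\Phi$-persistence}

We identify $M_+$ with $\RR^n$ through $y=-\log x$. By (E2), $\Perg(M_0)$ is finite. Choose $D\geq1$ such that
$$\nu\big(|y_i|<D\mbox{ for all }i\in S(\nu)\big)>3/4\quad\mbox{for all }\nu\in\Perg(M_0).$$
Let $K$ be the compact set of (ii), or a closed ball in case (iii). Choose $\rho$ so large that the convex set
$$Q=\Big\{y\in[-D,\infty[^n:\ \sum_iy_i\geq\rho\Big\}$$
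lies at Euclidean distance more than $3$ from $K$.

There is $a>0$ such that $u(y)=\E_ye^{a\tau_K}$ is finite at some point of $Q$. This is clear in case (ii). In case (iii), the chain $(X_m)_{m\in\mathbb N}$ is Lebesgue irreducible, aperiodic and geometrically ergodic. By \cite[Theorems 15.0.1 and 15.2.6]{MT}, there is an increasing sequence of sets, covering almost all of $M_+$, on each of which the hitting time of $K$ has an exponential moment. One of these sets meets $Q$.

Let $B(y,s)$ denote the closed Euclidean ball, and define on $Q$
$$\psi(y)=\log\inf_{B(y,1)}u\ \geq0.$$

{\em Step 1: $\psi$ is Lipschitz on a large scale.} Within distance $3$ of $Q$, the point $x$ stays in a compact subset of $\Rp^n$. So the generator, written in the $y$ coordinates, has bounded coefficients and is uniformly elliptic there. For a fixed large $A$ and every $y'\in Q$, the function $z\mapsto\exp(-A\|z-y'\|_2^2)$ is therefore subharmonic on $B(y',3)\setminus B(y',1)$.

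It follows that, starting from $B(y',2)$, the process hits $B(y',1)$ before leaving $B(y',3)$ with probability at least $e^{-c}$, where $c$ does not depend on $y'$. By the strong Markov property, $\psi(y)\geq\psi(y')-c$ whenever $y,y'\in Q$ and $\|y-y'\|_2\leq1$. Since $Q$ is convex, $\psi$ is finite on $Q$ and
\begin{equation}\label{eq:coarse}
|\psi(y)-\psi(y')|\leq c\,(1+|y-y'|)\quad\mbox{for all }y,y'\in Q.
\end{equation}

{\em Step 2: $\psi$ decreases along segments.} Let $\nu\in\Perg(M_0)$, $S=S(\nu)$, $\lambda=\lambda(\nu)$ and $\eps>0$. For $j\notin S$, set
$$J_j(t)=\int_0^t\Big(F_j-\frac{a_{jj}}2\Big)(X_s)\,ds+\sum_l\int_0^t\Sigma^l_j(X_s)\,dB^l_s.$$
This is defined from every initial point, and it equals $y_j(0)-y_j(t)$ when $x_j>0$. Consider the event
$$E_r=\big\{|y_i(r)|<D\mbox{ for }i\in S,\quad|J_j(r)-r\lambda_j|<\eps r\mbox{ for }j\notin S\big\}.$$
By the ergodic theorem and (E2), for all large $r$ this event has probability more than $2/3$ from every point of $M_S$ with $y_S\in[-1,1]^S$.

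Fix such an $r$. These initial points form a compact set, and the solution and the $J_j$ depend continuously in probability on the initial point, uniformly on $[0,r]$. So there is $R$ with the following property. From every point of $M_+$ with $y_S\in[-1,1]^S$ and $y_j\geq R-1$ for $j\notin S$, with probability at least $1/2$, the event $E_r$ occurs, $\tau_K>r$ and $y(r)\in Q$.

Now let $y_S=0$, and let $y_j\geq R$ and $y_j-r\lambda_j\geq R$ for $j\notin S$. We may assume $R\geq\rho$. Start the process from any point of $B(y,1)$. On the above event, $|y(r)-(y-r\lambda)|\leq n(D+1+\eps r)$. The Markov property at time $r$, the bound $u\geq e^\psi$ on $Q$, and (\ref{eq:coarse}) give
$$\psi(y)\geq ar-\log2+\psi(y-r\lambda)-c\,\big(1+n(D+1+\eps r)\big).$$
The constants $c$ and $D$ do not depend on $\eps$ or $r$. Choosing $\eps$ small and then $r$ large, we obtain
\begin{equation}\label{eq:step}
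\psi(y-r\lambda)\leq\psi(y)-ar/2.
\end{equation}

{\em Step 3: scaling.} Define $\Phi(0)=0$ and, for $y\in\Rp^n\setminus\{0\}$,
$$\Phi(y)=\frac2a\limsup_{s\to\infty}\frac{\psi(sy)}s.$$
By (\ref{eq:coarse}), $\Phi$ is nonnegative and Lipschitz on $\Rp^n$.

Suppose that $y_S=0$, and that $y_j>0$ and $y_j-t\lambda_j>0$ for $j\notin S$. For large $s$ we can apply (\ref{eq:step}) $\lfloor st/r\rfloor$ times, starting from $sy$. With (\ref{eq:coarse}) this gives
$$\psi(s(y-t\lambda))\leq\psi(sy)-ast/2+O(1).$$
Hence $\Phi(y-t\lambda)\leq\Phi(y)-t$. By continuity, this extends to all the segments in Definition \ref{def:descent}. So $\Phi$ is a nonnegative descent function, and Theorem \ref{th:iff} is proved.
\qed

\end{document}
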